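\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ps}{\mathrm{P}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pdim}{pd}

\title[Universal resolutions by noncommutative polynomials]{Universal
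resolutions along Koszul homomorphisms, by noncommutative polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briggs, Cameron, Letz and Pollitz constructed universal free resolutions
along strictly Koszul local homomorphisms, and showed that complete
intersection, Golod, and many Gorenstein homomorphisms are of this kind. We
give a short proof of their theorem, treating an $A_\infty$-structure as a
derivation of a free algebra. The resolution is cut out of the bar
resolution by Nakayama's lemma, and its minimality is decided by the first
nonzero term of its differential. The Gorenstein examples come from a change
of variables, which replaces the theory of cyclic $A_\infty$-algebras. For
compressed Gorenstein rings this works in every characteristic and every
embedding dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

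Free resolutions over a singular local ring $R$ are usually infinite. One
way to get hold of them is to view $R$ as an algebra over a simpler ring
$Q$, and to convert $Q$-free resolutions into $R$-free ones by a fixed
recipe. Briggs, Cameron, Letz and Pollitz \cite{BCLP} found such a recipe
for the homomorphisms they call \emph{strictly Koszul} (see
\ref{d:strict}). This paper gives a short proof of their main theorem.
Below, $k$ is the residue field of $Q$ and $\ps$ denotes a Poincar\'e
series.

\begin{introthm}\label{t:A}
Let $\phi\colon Q\to R$ be a strictly Koszul local homomorphism. There is a
graded $Q$-module $C=\bigoplus_{i\geqslant0}C_i$, with each $C_i$ free of
finite rank, having the following properties.
\begin{enumerate}[\rm(1)]
\item If $M$ is a finitely generated $R$-module and $G$ is its minimal
$Q$-free resolution, then $R\otimes_Q C\otimes_Q G$ carries a twisted
differential $\partial^\tau$ that makes it an $R$-free resolution of $M$.
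When $\pdim_QR$ and $\pdim_QM$ are finite, $C$ and $\partial^\tau$ are given
by explicit formulas in finitely many data.
\item If $\phi$ is small, then this resolution is minimal for $M=k$ and for
every inert module $M$, and
$\sum_i\rank_Q(C_i)t^i=\ps^R_k(t)/\ps^Q_k(t)$.
\end{enumerate}
Moreover, a surjective local homomorphism is strictly Koszul if it is
\begin{enumerate}[\rm(a)]
\item complete intersection; or
\item Golod; or
\item Gorenstein of projective dimension at most three; or
\item a minimal Cohen presentation of a compressed artinian Gorenstein ring
whose socle degree is not $3$.
\end{enumerate}
\end{introthm}

Parts (1) and (2) are Theorems \ref{t:priddy} and \ref{t:minimal}, and
(a)--(d) are Examples \ref{e:ci}, \ref{e:golod}, \ref{e:three} and
\ref{e:compressed}. In \cite{BCLP}, case (d) has two further hypotheses,
characteristic zero and odd embedding dimension, which we do not need. The
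Cohen presentations in (d) are minimal there as well: this is a hypothesis
of the theorem from which (d) is deduced.

The resolutions in Theorem \ref{t:A} include those of Shamash \cite{Sha} and
Eisenbud \cite{Eis} over complete intersections, the bar resolutions of
Iyengar \cite{Iye} and Burke \cite{Bur} over Golod rings, and the
resolutions of Priddy \cite{Pri} over Koszul algebras. The proof of (1) in
\cite{BCLP} goes through cobar constructions, weak equivalences of curved
coalgebras, and a semifree resolution of the diagonal bimodule. The proof of
(2) uses a theorem of Avramov on small homomorphisms \cite{Avr}. Recently
Kalir, Pollicove and Watson \cite{KPW} recovered (1) within a general theory
of systems of higher homotopies, starting from the coalgebra $C$ supplied by
\cite{BCLP}.

We work in the free algebra dual to the bar construction. Higher homotopies
are then built by Eisenbud's induction, the bar resolution is exact by a
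direct computation, and (1) follows from Nakayama's lemma. Part (2) takes
one paragraph.

The largest saving is in the examples. In \cite{BCLP}, case (b) rests on a
theorem of Burke, and (c) on the structure theorem of Buchsbaum and Eisenbud
\cite{BE}. Case (d) requires cyclic $A_\infty$-structures, built by
averaging over cyclic groups, and an $A_\infty$-morphism to a resolution of
$R$ modulo its socle. Here a single rank count serves for both (b) and (d),
and a single change of variables serves for both (c) and (d). Together they
give the following criterion.

\begin{introthm}\label{t:B}
Let $\phi\colon Q\to R$ be a surjective Gorenstein homomorphism of
projective dimension $d\geqslant3$. If $\ps^R_k(t)$ agrees with Serre's
upper bound
\[
\frac{\ps^Q_k(t)}{1-t(\ps^Q_R(t)-1)}
\]
in degrees at most $d$, then $\phi$ is strictly Koszul.
\end{introthm}

The change of variables is the one Stasheff \cite{Sta} used to study the top
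cell of a rational Poincar\'e duality space; see \cite{Emp} for a recent
extension of his theorem to other coefficient rings in which certain
integers are invertible. It applies to sums of commutators. Our observation
is that the divided powers in a Tate resolution make the relevant polynomial
a sum of commutators over any $Q$, so no division is needed. Other borrowed
ideas are credited where they appear.

From \cite{BCLP} we use only definitions. Besides standard facts about
$A_\infty$-algebras and Koszul algebras, we use the existence of Tate
resolutions and, for (d) only, the formula of Rossi and \c{S}ega \cite{RS}
for $\ps^R_k(t)$. The original proof of (d) also relies on \cite{RS}.

\section{Background on $A_\infty$-resolutions}

In this section we fix notation and recall the definitions, in the
coordinates that are used in the proofs.

\begin{chunk}\label{c:conventions}
Throughout, $\phi\colon Q\to R$ is a finite local homomorphism of
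commutative noetherian local rings, and $\fm$ is the maximal ideal of $Q$.
We write $\otimes$ for $\otimes_Q$ and $\equiv$ for congruence modulo $\fm$.
Gradings are homological, the Koszul sign rule is in force, and $[a,b]$ is
the graded commutator.

Over a local ring, a bounded below complex of finite free modules is the
direct sum of a minimal complex and a split exact one. In particular, a map
of such complexes is a quasi-isomorphism if it becomes one over the residue
field. All our filtrations are finite in each degree, so a filtered chain
map is a quasi-isomorphism if its associated graded map is.
\end{chunk}

\begin{chunk}\label{c:dictionary}
Let $\epsilon\colon A\to R$ be the minimal $Q$-free resolution, written
$A=Q1\oplus\bar A$ with $\epsilon(1)=1$. Choose a homogeneous basis
$\{e_i\}$ of $\bar A$, and form the free associative algebra
\[
\Lambda=Q\langle x_i\rangle\quad\text{with}\quad |x_i|=-|e_i|-1\,.
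\]
Each $\Lambda_{-j}$ is free of finite rank. For a graded module $N$, let
$\Lambda\hotimes N$ have $\prod_j\Lambda_{-j}\otimes N_{n+j}$ in degree $n$;
it is an algebra when $N$ is. Maps defined on $\Lambda$ or on $N$ act on it
by the sign rule. We will use the elements of degree $-1$
\[
\xi=\sum_i x_i\otimes e_i\in\Lambda\hotimes A
\quad\text{and}\quad
\tau=\epsilon(\xi)\in\Lambda_{-1}\otimes R\,.
\]

A strictly unital $A_\infty$-structure $\{m_n\}$ on $A$ is determined by its
values on $\bar A$. We record these in a derivation $\delta$ of $\Lambda$ of
degree $-1$ and an element $h\in\Lambda_{-2}$, by the formula
\[
-(\delta\xi+h\otimes1)=\sum_{n\geqslant1}\pm\,m_n(\xi,\dots,\xi)\,.
\]
The signs depend only on $n$, and are $+$ for $n\leqslant2$. Thus the words
of length $n$ in $\delta x_i$ give the $e_i$-component of $m_n$, and $h$
gives the components along $1$. The pair $(\delta,h)$ is the transpose of
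the differential and curvature of the bar construction; see
\cite[Section~3]{Bur}. In these terms the Stasheff identities, the condition
$m_1=\partial$, and the condition that $\epsilon$ is a strict morphism read,
respectively,
\begin{gather}
\delta^2=[h,-]\quad\text{and}\quad\delta h=0\,;\label{eq:stasheff}\\
\eta:=-(\delta\xi+h+\partial\xi)\ \text{ involves only words of length at
least }2\,;\label{eq:linear}\\
\delta\tau+\tau^2+h=0\quad\text{in }\Lambda\otimes R\,.\label{eq:tau}
\end{gather}
A pair $(\delta,h)$ satisfying these three conditions is called an
\emph{$A_\infty$-resolution} of $R$.
\end{chunk}

\begin{chunk}\label{c:bar}
The bar construction $B=\bigoplus_n(\Sigma\bar A)^{\otimes n}$ is the graded
$Q$-dual of $\Lambda$. It is a $\Lambda$-bimodule with a map $\partial^B$ of
degree $-1$, given by
\[
(acb)(u)=(-1)^{|a|}c(bua)\quad\text{and}\quad
(\partial^Bc)(u)=-(-1)^{|c|}c(\delta u)
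\]
for $c\in B$ and $a,b,u\in\Lambda$. The map $\partial^B$ satisfies the
Leibniz rule with respect to $\delta$ on both sides, and
$(\partial^B)^2c=hc-ch$ by \eqref{eq:stasheff}.
\end{chunk}

\begin{definition}[{\cite[Section~7]{BCLP}}]\label{d:strict}
A \emph{strictly Koszul presentation} of $\phi$ is an $A_\infty$-resolution
together with an identification of graded modules $A=\mathsf T(V)/(W)$. Here
$V$ is non-negatively graded and degreewise finite free, $\mathsf T(V)$ is
its tensor algebra, and $W$ is a graded direct summand of $V\otimes V$.
Tensor length gives $A$ a \emph{weight} grading, $\bar A$ is the part of
positive weight, and $\mu$ denotes the product induced from $\mathsf T(V)$.
Set $C_{(0)}=Q$, $C_{(1)}=V$, and
\[
C_{(n)}=\bigcap_{i+2+j=n}V^{\otimes i}\otimes W\otimes V^{\otimes j}
\quad\text{for }n\geqslant2\,.
\]
Writing $\bar m_n$ for the component of $m_n$ in $\bar A$, one requires:
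\begin{enumerate}[\rm(K1)]
\item $(A,\mu)\otimes k$ is a Koszul algebra for the weight grading;
\item $m_2\equiv\mu$, and $m_n\equiv0$ for $n\neq2$;
\item $\bar m_n(C_{(n)})\subseteq V$ for all $n\geqslant1$.
\end{enumerate}
The \emph{Priddy coalgebra} of the presentation is
$C=\bigoplus_n\Sigma^nC_{(n)}\subseteq B$.

The map $\phi$ is \emph{Koszul} if the dg $k$-algebra
$R\otimes^{\mathsf L}_Qk$ is formal and its homology is a Koszul algebra. It
is \emph{strictly Koszul} if it also has a strictly Koszul presentation.
\end{definition}

\section{The bar resolution}

In this section $(\delta,h)$ is any $A_\infty$-resolution, $M$ is a finitely
generated $R$-module, and $\gamma\colon G\to M$ is its minimal $Q$-free
resolution. We give a direct construction of the bar resolution of
\cite{Iye,Bur}.

The element $\sigma$ in the next lemma is an $A_\infty$-module structure on
$G$, or equivalently a system of higher homotopies in the sense of
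\cite{KPW}. The proof is Eisenbud's \cite[Section~7]{Eis}.

\begin{lemma}\label{l:sigma}
There is an element $\sigma=\sum_{j\geqslant0}\sigma_j$, with
$\sigma_j\in\Lambda_{-j}\otimes\End_Q(G)_{j-1}$, such that
$\sigma_0=1\otimes\partial^G$, the coefficients of $\sigma_1$ are chain maps
lifting the action of the coefficients of $\tau$ on $M$, and
\[
\delta\sigma+\sigma^2+h=0\,.
\]
\end{lemma}

\begin{proof}
Choose $\sigma_0$ and $\sigma_1$ as stated. Let $n\geqslant2$ and
$\sigma'=\sigma_0+\dots+\sigma_{n-1}$. Write $\Phi_j$ for the
$\Lambda_{-j}$-component of $\Phi=\delta\sigma'+\sigma'^2+h$, and assume
$\Phi_j=0$ for $j<n$; this holds when $n=2$. By \eqref{eq:stasheff},
\[
\delta\Phi+[\sigma',\Phi]=[h,\sigma']+[\sigma',h]=0\,.
\]
Hence $[\sigma_0,\Phi_n]=0$, that is, the coefficients of $\Phi_n$ are
cycles of degree $n-2$ in $\End_Q(G)$. They are boundaries. Indeed, for
$n>2$ this complex has no homology in degree $n-2$, and for $n=2$ the
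element $\Phi_2$ induces $\delta\tau+\tau^2+h=0$ on $M$. Choose $\sigma_n$
with $[\sigma_0,\sigma_n]=-\Phi_n$. Adding it to $\sigma'$ kills $\Phi_n$
and leaves the earlier components unchanged.
\end{proof}

\begin{construction}\label{con:twisted}
The module $Y=B\otimes G$ has commuting actions of
$\Lambda\hotimes\End_Q(G)$ on the left and of $\Lambda$ on the right. Set
$\nabla=\partial^B\otimes1+\sigma$. By \ref{c:bar} and Lemma \ref{l:sigma},
\[
\nabla(yb)=(\nabla y)b+(-1)^{|y|}y\,\delta b\quad\text{and}\quad
\nabla^2y=hy-yh+(\delta\sigma+\sigma^2)y=-yh\,.
\]
On $R\otimes B\otimes G=Y\otimes R$ define the $R$-linear map
\begin{equation}\label{eq:differential}
\partial^\tau(y)=(\partial^B\otimes1)y+\sigma y-(-1)^{|y|}y\tau\,.
\end{equation}
Then $(\partial^\tau)^2y=-y(h+\delta\tau+\tau^2)=0$ by \eqref{eq:tau}.

In degree zero this complex is $R\otimes G_0$, and we augment it to $M$ by
$r\otimes g\mapsto r\gamma(g)$. This is a chain map: on $B_1\otimes G_0$ the
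first term of \eqref{eq:differential} is zero, and the other two cancel in
$M$ because $\sigma_1$ lifts $\tau$.
\end{construction}

\begin{proposition}\label{p:bar}
The complex $(R\otimes B\otimes G,\partial^\tau)$ is an $R$-free resolution
of $M$.
\end{proposition}

\begin{proof}
Identify $G$ with $B_0\otimes G\subseteq Y$. It suffices to show that
$G\to Y\otimes R$ is a quasi-isomorphism, since its composite with the
augmentation is $\gamma$. We factor it through $P=Y\otimes A$.

As $\Lambda=Q\oplus\bigoplus_ix_i\Lambda$, the map
\[
\theta\colon Y\to Y\otimes\bar A\,,\qquad
\theta y=(-1)^{|y|}y\xi=(-1)^{|y|}\sum_iyx_i\otimes e_i\,,
\]
is surjective with kernel $G$. Thus $P=Y\oplus\theta(Y)$, and we may define
\[
\partial^Py=\nabla y-\theta y\quad\text{and}\quad
\partial^P(\theta y)=-yh-\theta(\nabla y)\,;
\]
the last expression vanishes for $y\in G$. For $y\in Y$ one has
$(\partial^P)^2y=0$ and
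$(1\otimes\epsilon)\partial^Py=\partial^\tau y$. Since $P=Y+\partial^PY$, it
follows that $P$ is a complex and that $1\otimes\epsilon\colon P\to
Y\otimes R$ is a chain map. Moreover $\partial^P$ maps $Y/G$ isomorphically
onto a complement of $Y/G$ in $P/G$. So $P/G$ is exact, and $G\to P$ is a
quasi-isomorphism.

Now filter $P$ and $Y\otimes R$ by the degree in $Y$. The Leibniz rule and
\eqref{eq:linear} give
\[
\partial^P(\theta y)=(\nabla\otimes1)\theta y-y(\delta\xi+h)
=(\nabla\otimes1+1\otimes\partial)\theta y+y\eta\,.
\]
If $\theta y\in Y_p\otimes\bar A$, then each $yx_i$ lies in $Y_p$, and so
$y\eta\in Y_{<p}\otimes A$. Hence $\partial^P$ is $1\otimes\partial$ plus
terms that lower the filtration, while $\partial^\tau$ lowers the
filtration. The associated graded map of $1\otimes\epsilon$ is therefore the
sum of the quasi-isomorphisms $Y_p\otimes A\to Y_p\otimes R$.
\end{proof}

\section{The Priddy resolution}

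In this section we fix a strictly Koszul presentation of $\phi$ and prove
parts (1) and (2) of Theorem \ref{t:A}.

\begin{chunk}
Choose the basis $\{e_i\}$ homogeneous for the weight as well, and give
$x_i$ the weight of $e_i$. Define a derivation $\delta_\mu$ by
$\delta_\mu\xi=-\mu(\xi,\xi)$, and let $\partial^B_\mu$ be its transpose.
Then $(B,\partial^B_\mu)$ is the usual bar complex of the augmented algebra
$(A,\mu)$, and $\delta\equiv\delta_\mu$ by (K2). Let $Z$ be the set of
variables of weight at least $2$, and set
\[
J=(Z,\delta_\mu Z)\subseteq\Lambda\quad\text{and}\quad E=\Lambda/J\,.
\]
An element of $B$ vanishes on $J$ exactly when it is a tensor in $\Sigma V$
that is killed by multiplying any two adjacent factors. So $C$ is the graded
dual of $E$.
\end{chunk}

The use of \eqref{eq:stasheff} in the next proof is modeled on
nonhomogeneous quadratic duality \cite{Pos}.

\begin{lemma}\label{l:priddy}
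The $Q$-module $E$ is free, and $(C,0)\to(B,\partial^B_\mu)$ is a homotopy
equivalence. Moreover $C$ is a sub-bimodule of $B$ with
$\partial^B(C)\subseteq\fm C$.
\end{lemma}

\begin{proof}
Define the \emph{excess} of a word to be its weight minus its length. The
map $\delta_\mu$ preserves weight and lowers both degree and excess by one.
Graded by excess, $(\Lambda,\delta_\mu)$ is therefore a direct sum of finite
complexes of finite free modules, and its homology in excess zero is $E$.
Modulo $\fm$ its homology is the Ext algebra of $(A,\mu)\otimes k$, which
lies in excess zero by (K1). By \ref{c:conventions}, it is the sum of a
split exact complex and a free module in excess zero. This proves the first
two claims.

It remains to show $\delta J\subseteq J$. Then $C$ is stable under
$\partial^B$, and $\partial^B(C)\subseteq C\cap\fm B=\fm C$ because
$\partial^B\equiv\partial^B_\mu$. Consider the ideal $J'=(Z,\delta Z)$. It
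is stable under $\delta$, since $\delta^2z=[h,z]$. Condition (K3) says that
$C$ vanishes on $\delta Z$; as $E$ is free, this means $J'\subseteq J$.
From $\delta\equiv\delta_\mu$ we get
\[
J=J'+(J\cap\fm\Lambda)=J'+\fm J\,,
\]
using again that $E$ is free. So $J=J'$ by Nakayama's lemma.
\end{proof}

\begin{theorem}\label{t:priddy}
Formula \eqref{eq:differential} makes $F=R\otimes C\otimes G$ an $R$-free
resolution of $M$. If $\pdim_QR$ and $\pdim_QM$ are finite, then $C$ and
$\partial^\tau$ are determined by finitely many noncommutative polynomials.
\end{theorem}

\begin{proof}
By Lemma \ref{l:priddy}, $F$ is a subcomplex of the bar resolution, and both
are degreewise finite free over $R$. By Proposition \ref{p:bar} and
\ref{c:conventions}, it suffices to show that the inclusion is a
quasi-isomorphism over the residue field $\ell$ of $R$. Filter by the weight
in $B$. Over $\ell$ we have $\partial^B=\partial^B_\mu$, which preserves
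weight, while $\tau$ and the $\sigma_j$ with $j\geqslant1$ lower it. So the
associated graded map is the homotopy equivalence
\[
\ell\otimes(C,0)\otimes G\longrightarrow
\ell\otimes(B,\partial^B_\mu)\otimes G\,.
\]

Suppose the projective dimensions are finite. Then there are finitely many
variables, and $C$ is the dual of the algebra with relations $z$ and
$\delta_\mu z$ for $z\in Z$. The differential \eqref{eq:differential} is
given by the polynomials $\delta x_i$, the linear form $\tau$, and $\sigma$.
The last is a finite matrix of polynomials, since $\sigma_j=0$ for
$j>\pdim_QM+1$.
\end{proof}

\begin{chunk}
Let $\phi$ be surjective. It is \emph{small} if
$\Tor^Q(k,k)\to\Tor^R(k,k)$ is injective \cite{Avr}. The module $M$ is
\emph{inert} if $\ps^R_M(t)\ps^Q_k(t)=\ps^Q_M(t)\ps^R_k(t)$ \cite{Les}.
\end{chunk}

\begin{theorem}\label{t:minimal}
Let $\phi$ be surjective. The resolution $F$ is minimal if and only if
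$\Tor^Q(M,k)\to\Tor^R(M,k)$ is injective. If $\phi$ is small, then
\[
\sum_i\rank_Q(C_i)t^i=\frac{\ps^R_k(t)}{\ps^Q_k(t)}\,,
\]
and $F$ is minimal if and only if $M$ is inert.
\end{theorem}

\begin{proof}
Here $A_0=Q$, so $\tau=0$. By Lemma \ref{l:priddy}, the differential of
$k\otimes_RF=k\otimes C\otimes G$ is the action of the image $\bar\sigma$ of
$\sigma$ in $E\hotimes\End_k(k\otimes G)$. The map on Tor is induced by the
inclusion of $k\otimes C_0\otimes G$, so it is injective if $F$ is minimal.
If $F$ is not minimal, take the least $n$ with $\bar\sigma_n\neq0$. On
$k\otimes C_n\otimes G$ only $\bar\sigma_n$ acts. It does so through the
perfect pairing $E_{-n}\times C_n\to C_0$, and hence has a nonzero image in
$k\otimes C_0\otimes G$. This image consists of boundaries, so the map on
Tor is not injective.

If $\phi$ is small, the resolution of $k$ is therefore minimal, and counting
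ranks gives the displayed formula. For any $M$ the ranks of $F$ then have
generating function $\ps^Q_M(t)\ps^R_k(t)/\ps^Q_k(t)$. This equals
$\ps^R_M(t)$ exactly when $M$ is inert.
\end{proof}

\section{$A_\infty$-structures from Tate resolutions}

From now on $\phi$ is surjective, so that $A_0=Q$, $\Lambda_{-1}=0$ and
$\tau=0$. In this section we construct an $A_\infty$-resolution and give a
numerical test for its operations to vanish modulo $\fm$.

\begin{chunk}\label{c:tate}
By \cite[Theorem~1]{Tat}, $R$ has a graded-commutative dg algebra resolution
$D$, obtained from $Q$ by adjoining exterior variables in odd degrees and
divided power variables in positive even degrees, finitely many in each
degree. A basis monomial $u$ of positive degree satisfies $u^2=0$ if $|u|$
is odd. It satisfies $u^2\in2D$ in any case, since $\binom{2i}{i}$ is even
for $i>0$.

Write $D$ as the sum of the minimal resolution $A$ and a split exact
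complex. This gives a projection $p\colon D\to A$ and a map $s$ of degree
$1$ on $D$ with
\[
\partial s+s\partial=1-p\quad\text{and}\quad s^2=sp=ps=0\,.
\]
\end{chunk}

The next result is homotopy transfer \cite{Kad,Mer}, in the form of Chen's
formal power series connections \cite{Che}, with a curvature term added.

\begin{proposition}\label{p:transfer}
There are an $A_\infty$-resolution $(\delta,h)$ and an element
$X\in\Lambda\hotimes D$ of degree $-1$, equal to $\xi$ plus words of length
at least $2$, such that
\begin{gather}
\delta\xi+h=-\partial\xi-p(X^2)\,,\label{eq:delta}\\
\delta X+\partial X+X^2+h=0\,.\label{eq:mc}
\end{gather}
\end{proposition}

\begin{proof}
Define $X=\xi-s(X^2)$ by recursion on word length, so that $pX=\xi$ and
$sX=0$. Define $\delta$ and $h$ by comparing coefficients in
\eqref{eq:delta}. Then \eqref{eq:linear} holds. So does \eqref{eq:tau},
because $h$ has coefficients in $\partial A_1=\ker\phi$.

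Let $\Phi$ be the left side of \eqref{eq:mc}. Substituting $X=\xi-s(X^2)$ in
its first two terms, and using \eqref{eq:delta}, we find
\[
\Phi=s(\delta+\partial)(X^2)=s[(\delta+\partial)X,X]=s[\Phi-h,X]
=s[\Phi,X]\,.
\]
The third equality uses $[X^2,X]=0$, and the last uses $s[h,X]=[h,sX]=0$.
Since $X$ has no constant term, $\Phi=0$ by induction on word length.

Applying $\delta+\partial$ to \eqref{eq:mc} gives
$\delta^2X-[h,X]+\delta h=0$. Applying $p$ and comparing coefficients gives
$\delta^2x_i=[h,x_i]$ and $\delta h=0$. This is \eqref{eq:stasheff}.
\end{proof}

\begin{chunk}\label{c:formal}
Modulo $\fm$, equation \eqref{eq:mc} says that $X$ is an $A_\infty$-morphism
$A\otimes k\to D\otimes k$. Its linear part is the inclusion, which is a
quasi-isomorphism. If (K2) holds, the source is an ordinary graded algebra,
and so $D\otimes k=R\otimes^{\mathsf L}_Qk$ is formal with this homology
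algebra; see \cite{Kad} or \cite[Section~1.3]{LH}. Thus, in the presence of
such an $X$, checking (K1)--(K3) shows that $\phi$ is strictly Koszul.
\end{chunk}

For Golod rings the following count appears in \cite{Bur}.

\begin{lemma}\label{l:serre}
If the coefficients of $t^n$ in $\ps^R_k(t)$ and in
$\ps^Q_k(t)/(1-t(\ps^Q_R(t)-1))$ agree, then
$\delta(\Lambda_{-n})\subseteq\fm\Lambda$.
\end{lemma}

\begin{proof}
The second series counts the ranks in the bar resolution
$R\otimes B\otimes G$ of $k$. So $k\otimes B\otimes G$ has no nonzero
boundaries in degree $n$. For $c\in B_{n+1}$ and $1\in G_0=Q$, the component
of $\partial^\tau(c\otimes1)$ in $B_n\otimes G_0$ is $\partial^Bc\otimes1$,
because $\Lambda_{-1}=0$. Hence $\partial^B(B_{n+1})\subseteq\fm B_n$. Now
transpose.
\end{proof}

\section{Examples of strictly Koszul homomorphisms}

We finish by proving (a)--(d) of Theorem \ref{t:A}, along with Theorem
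\ref{t:B}. The presentations $(V,W)$ are the ones found in \cite{BCLP}.

\begin{example}[Complete intersection homomorphisms]\label{e:ci}
Let $\ker\phi$ be generated by a regular sequence. Its Koszul complex
$A=\bigwedge V$ is a minimal dg algebra resolution, so the derived fiber is
an exterior algebra with zero differential, and $\phi$ is Koszul. Take
$V=A_1$, and let $W$ be spanned by the tensors $v\otimes v$. Then $m_2=\mu$
and $m_n=0$ for $n\geqslant3$, while $\bar m_1(V)=0$ and $m_2(W)=0$. So
(K1)--(K3) hold.
\end{example}

\begin{example}[Golod homomorphisms]\label{e:golod}
By definition, $\phi$ is Golod when the two series in Lemma \ref{l:serre}
are equal. The structure of Proposition \ref{p:transfer} then has
$\delta\equiv0$, and $h\equiv0$ since $A$ is minimal. Take $V=\bar A$ and
$W=V\otimes V$, so that $\mu$ vanishes on $\bar A$. This gives (K2), and
(K3) is automatic. The bar complex of $(A,\mu)\otimes k$ lies in excess
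zero, which gives (K1). So $\phi$ is strictly Koszul by \ref{c:formal}.
\end{example}

\subsection*{Gorenstein homomorphisms}

Assume now that $\phi$ is \emph{Gorenstein of projective dimension $d$}:
that is, $\pdim_QR$ is finite, $\Ext^d_Q(R,Q)\cong R$, and
$\Ext^i_Q(R,Q)=0$ for $i\neq d$. In particular $\ker\phi$ has grade $d$.

\begin{chunk}\label{c:pairing}
We recall Poincar\'e duality for $A$; compare \cite{AG,BE}. The complex
$\Hom_Q(A,\Sigma^dQ)$ is a minimal resolution of $R$, so $A_d=Q\omega$ has
rank one. For $u\in D$ let $\pi(u)\in Q$ be the coefficient of $\omega$ in
$p(u)$. Then $\pi\partial=0$, so $a\mapsto\pi(a\cdot-)$ is a chain map
$A\to\Hom_Q(A,\Sigma^dQ)$, where the product is that of $D$. It is a map
between minimal resolutions of $R$ that takes $1$ to a generator, and is
therefore an isomorphism. Hence $(a,b)\mapsto\pi(ab)$ is a perfect pairing
on
\[
V=A_1\oplus\dots\oplus A_{d-1}\,.
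\]
\end{chunk}

We will need to make the $\omega$-components of the higher operations
vanish. The tool is the following version of Stasheff's argument
\cite{Sta}. Write $[S,S]$ for the $Q$-span of the graded commutators in an
algebra $S$.

\begin{lemma}\label{l:normal}
Let $S$ be a free graded $Q$-algebra on finitely many variables $x_i$ of
negative degree. Let $w\in[S,S]$ be homogeneous, with quadratic part
$\rho=\sum c_{ij}x_ix_j$, and assume the matrix $(c_{ij})$ is invertible.
Then $\alpha(w)=\rho$ for some graded automorphism $\alpha$ of $S$ that
changes each $x_i$ only by words of length at least $2$.
\end{lemma}

\begin{proof}
The identity $[ab,c]=[a,bc]\pm[b,ca]$ shows that $[S,S]$ is spanned by the
commutators $[x_i,v]$ with $v$ a word. In particular $w$ has no constant or
linear part, and $c_{ji}=-(-1)^{|x_i||x_j|}c_{ij}$. If $w\neq\rho$, the
shortest words in $w-\rho$ have some length $n\geqslant3$, and they sum to
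$\sum_i[x_i,v_i]$ with $v_i$ of length $n-1$ and degree $|w|-|x_i|$. Solve
$\sum_jc_{ij}u_j=-v_i$; then $u_j$ has length $n-1$ and degree $|x_j|$. The
automorphism $x_j\mapsto x_j+u_j$ changes $w$ by
\[
\sum_{i,j}c_{ij}(x_iu_j+u_ix_j)=\sum_{i,j}c_{ij}[x_i,u_j]
=-\sum_i[x_i,v_i]
\]
plus words of length greater than $n$. The new element again lies in
$[S,S]$, and it agrees with $\rho$ through length $n$. Words of degree $|w|$
have bounded length, so finitely many such steps suffice.
\end{proof}

\begin{proposition}\label{p:gorenstein}
Let $d\geqslant3$, and let $(\delta,h,X)$ be as in Proposition
\ref{p:transfer}. If $\delta x_i\equiv0$ whenever $|e_i|<d$, then $\phi$ is
strictly Koszul.
\end{proposition}

\begin{proof}
Let $z$ be the variable dual to $\omega$, and let $S\subseteq\Lambda$ be
generated by the other variables. By \eqref{eq:delta} we have
$\delta z=-\pi(X^2)$. We claim that this lies in $[S,S]$.

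Write $X=\sum_uX_u\otimes u$, where $u$ runs over the basis monomials of $D$
of positive degree. Only terms with $|u|<d$ contribute to $\pi(X^2)$, and
for these $X_u\in S$ by degree. As $D$ is graded-commutative, two distinct
monomials $u$ and $u'$ together contribute $\pm[X_u,X_{u'}]\pi(uu')$. A
single monomial $u$ contributes $\pm X_u^2\pi(u^2)$, which is zero if $|u|$
is odd. If $|u|$ is even, then $|X_u|$ is odd and $\pi(u^2)\in2Q$ by
\ref{c:tate}, so the contribution is a multiple of $2X_u^2=[X_u,X_u]$. This
proves the claim.

The quadratic part of $\delta z$ is $\rho=-\pi(\xi^2)$, whose matrix is
invertible by \ref{c:pairing}. Take $\alpha$ from Lemma \ref{l:normal}, set
$\alpha(z)=z$, and replace $(\delta,h,X)$ by
$(\alpha\delta\alpha^{-1},\alpha h,\alpha X)$. As linear parts do not
change, conditions \eqref{eq:stasheff}--\eqref{eq:tau} and \eqref{eq:mc}
still hold. We now have
\[
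\delta z=\rho\,,\qquad\delta(S)\subseteq\fm\Lambda\,,\qquad h\equiv0\,.
\]
Let $\mu$ be the unital product on $A=Q\oplus V\oplus Q\omega$ with
$\mu(a,b)=\pi(ab)\omega$ for $a,b\in V$ and
$\mu(\omega,\bar A)=\mu(\bar A,\omega)=0$. Let $W$ be the kernel of the
surjection $\mu\colon V\otimes V\to Q\omega$. The equation $\delta z=\rho$
says that, on $\bar A$, the $\omega$-component of $m_n$ is $\mu$ for $n=2$
and is zero otherwise. This gives (K3), and together with the other two
relations it gives (K2).

It remains to show that $(A,\mu)=\mathsf T(V)/(W)$ and that (K1) holds. By
\ref{c:pairing} there is an ordered homogeneous basis of $V$, with first
element $u\in A_1$ and containing some $v\in A_{d-1}$, such that
$\pi(uv)=1$ and $\pi(ub)=0$ for all basis elements $b\neq v$. Note that
$u\neq v$, as $d\geqslant3$. The relations $W$ rewrite each two-letter word
other than $uv$ as zero or as a multiple of the lexicographically smaller
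word $uv$. So $\mathsf T(V)/(W)$ is spanned by the words with no two-letter
subword except $uv$, namely by $1$, the letters, and $uv$. These map to a
basis of $A$, and so $\mathsf T(V)/(W)=(A,\mu)$. Modulo $\fm$ they form a
Poincar\'e--Birkhoff--Witt basis, and a quadratic algebra with such a basis
is Koszul \cite[Theorem~5.3]{Pri}. We conclude by \ref{c:formal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
If $|e_i|<d$, then $x_i\in\Lambda_{-n}$ with $n\leqslant d$, so
$\delta x_i\equiv0$ by Lemma \ref{l:serre}. Apply Proposition
\ref{p:gorenstein}.
\end{proof}

\begin{example}[Projective dimension at most three]\label{e:three}
If $d\leqslant2$, then $\rank A_1=d$: for $d=2$ this is because
$A_0$ and $A_2$ have rank one and the alternating sum of the ranks is zero.
An ideal of grade $d$ with $d$ generators is generated by a regular
sequence, so Example \ref{e:ci} applies.

Let $d=3$. For $|e_i|<3$ the element $\delta x_i$ has degree $-3$ or $-4$.
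Its linear part vanishes modulo $\fm$, and by \eqref{eq:delta} its other
coefficients come from the elements $p(ab)\in A_2$ with $a,b\in A_1$. If all
of these lie in $\fm A_2$, then Proposition \ref{p:gorenstein} applies.

Otherwise, by \ref{c:pairing}, there are $a,b,c\in A_1$ such that
$\pi(p(ab)c)$ is a unit. Modulo $\fm$, the elements $a,b,c$ are cycles and
$ab$ is homologous to $p(ab)$, so $\pi(abc)$ is a unit too. For every
$a'\in A_1$, expanding $\pi\partial(a'abc)=0$ gives
\[
\partial(a')\,\pi(abc)\in(\partial a,\partial b,\partial c)\,.
\]
So $\ker\phi$ has three generators, and Example \ref{e:ci} applies again.
\end{example}

\begin{example}[Compressed Gorenstein rings]\label{e:compressed}
Let $\phi$ be a minimal Cohen presentation of a compressed artinian
Gorenstein ring of embedding dimension $d$ and socle degree different from
$3$. Then $\phi$ is Gorenstein of projective dimension $d$, and by Example
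\ref{e:three} we may assume $d>3$. The socle degree is then at least $2$.
For such rings, in any characteristic, the Main Theorem of Rossi and
\c{S}ega \cite{RS} gives
\begin{equation}\label{eq:rs}
\ps^R_k(t)=\frac{(1+t)^d}{1-t(\ps^Q_R(t)-1)+t^{d+1}(1+t)}\,.
\end{equation}
Since $\ps^Q_k(t)=(1+t)^d$, this agrees with Serre's bound in degrees at
most $d$. So $\phi$ is strictly Koszul by Theorem \ref{t:B}.
\end{example}

This completes the proof of Theorem \ref{t:A}.

\begin{remark}
Formula \eqref{eq:rs} holds for every artinian Gorenstein ring of embedding
dimension $d>3$ whose quotient by the socle is Golod
\cite[Proposition~6.2]{RS}. These rings are called almost Golod in
\cite{BCLP}, where it is left open whether their minimal Cohen presentations
are Koszul without restrictions on the characteristic and on $d$. (Work of
Berglund removing the restriction on $d$ is announced there.) Theorem
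\ref{t:B} and Example \ref{e:three} show that they are always strictly
Koszul.
\end{remark}

\end{document}
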